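\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=1.1in]{geometry}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\cO{{\mathcal O}}
\def\cI{{\mathcal I}}
\def\cC{{\mathcal C}}
\def\Cl{{\rm Cl}}
\def\Aut{{\rm Aut}}
\def\Disc{{\rm Disc}}
\def\area{{\rm area}}
\def\vol{{\rm vol}}
\def\Imag{{\rm Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\noindent {\bf Proof:}}{$\Box$ \vspace{2 ex}}

\begin{document}

\title{An elementary proof of the Bhargava--Varma theorem on $3$-torsion
in the class groups and ideal groups of quadratic orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bhargava and Varma found the mean number of 3-torsion elements in the class
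groups, and in the ideal groups, of the quadratic orders in any acceptable
family defined by local conditions. We give a short proof of their theorem in
full. The proof needs no class field theory, no fundamental domain for
${\rm SL}_2(\Z)$, and no earlier count of cubic fields or of classes of binary
cubic forms; the Davenport--Heilbronn theorem on class groups comes out as a
special case. The main step is to count primitive vectors in a family of plane
lattices in two ways. We also show that the ``cubic mass'' of Bhargava and
Varma counts 3-torsion ideals exactly, one order at a time.
\end{abstract}

\section{Introduction}

The following theorem of Davenport and Heilbronn~\cite{DH} dates from 1971.

\begin{theorem}\label{dh}
Order quadratic fields by absolute discriminant. Then the $3$-torsion subgroup
of the class group has mean size $2$ over imaginary fields, and mean size
$\frac43$ over real fields.
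\end{theorem}

Bhargava and Varma~\cite{BV} extended this theorem to quadratic orders $\cO$.
Two groups then play a part: the 3-torsion subgroup $\Cl_3(\cO)$ of the class
group, and the group $\cI_3(\cO)$ of invertible fractional ideals $I$ with
$I^3=\cO$. The second group is trivial when $\cO$ is maximal.

We recall their setting. For each prime $p$, let $\Sigma_p$ be a nonempty set of
isomorphism classes of orders in \'etale quadratic $\Q_p$-algebras. The
collection $(\Sigma_p)$ is {\it acceptable} if $\Sigma_p$ includes every maximal
order once $p$ is large. It defines the family $\Sigma$ of orders $\cO$ in
quadratic fields with $\cO\otimes\Z_p\in\Sigma_p$ for every $p$. Given an
\'etale cubic $\Q_p$-algebra $L$, let $R_L$ be the quadratic ring over $\Z_p$
having the same discriminant as $L$. Put
\begin{equation}\label{mass}
\cC(R)=\sum_{L\,:\,R\subset R_L}\frac1{|\Aut(L)|},\qquad\quad
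M_\Sigma=\prod_p\frac{\sum_{R\in\Sigma_p}2\,\cC(R)/\Disc_p(R)}
{\sum_{R\in\Sigma_p}1/\Disc_p(R)},
\end{equation}
where $\Disc_p$ is the power of $p$ exactly dividing the discriminant. The number
$M_\Sigma$ is the {\it cubic mass} of $\Sigma$. Throughout, we treat imaginary
and real orders separately, and set
\[
\kappa=1\ \mbox{ for imaginary orders},\qquad \kappa=3\ \mbox{ for real orders}.
\]
Our purpose is to give a simpler proof of the following result
\cite[Thms.~3, 7 and 8]{BV}.

\begin{theorem}\label{main}
Let $(\Sigma_p)$ be acceptable, and let $\cO$ run through the imaginary orders in
$\Sigma$, or through the real ones, in order of absolute discriminant. Then:
\begin{itemize}
\item[{\rm (a)}] The mean of $|\Cl_3(\cO)|$ is $1+\frac1\kappa M_\Sigma$.
\item[{\rm (b)}] The mean of $|\cI_3(\cO)|$ is $M_\Sigma$.
\item[{\rm (c)}] The mean of $|\Cl_3(\cO)|-\frac1\kappa|\cI_3(\cO)|$ is $1$.
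\end{itemize}
\end{theorem}

The other main results of \cite{BV}, and Theorem~\ref{dh}, are obtained by
evaluating the mass:

\begin{corollary}\label{cor}
Theorem~$\ref{main}$ holds with $M_\Sigma=\zeta(2)/\zeta(3)$ for the family of all
orders, and with $M_\Sigma=1$ for any acceptable family of maximal orders.
\end{corollary}

We deduce Theorem~\ref{main} from two statements that make no mention of
$\Sigma$. The first is that (c) holds in every arithmetic progression. (For
maximal orders in suitable progressions, see Nakagawa and Horie~\cite{NH}.)

\begin{theorem}\label{prog}
Let $q$ be a positive multiple of $8$, and let $\rho\equiv0$ or $1\pmod 4$. Over
the imaginary, or the real, quadratic orders with discriminant congruent to $\rho$
modulo $q$, the mean of $|\Cl_3(\cO)|-\frac1\kappa|\cI_3(\cO)|$ is $1$.
\end{theorem}

The second shows that (b) is the average of an exact formula.

\begin{theorem}\label{exact}
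For every order $\cO$ in a quadratic field,
$\;|\cI_3(\cO)|=\prod_p 2\,\cC(\cO\otimes\Z_p)$.
\end{theorem}

The proof of Theorem~\ref{main} in \cite{BV} rests on two separate global counts.
Part (a) is obtained from ring class field theory and the count of cubic fields
with local conditions \cite[Thm.~8]{BST}. Part (c) is obtained from Davenport's
count of classes of binary cubic forms~\cite{Dav}, a uniformity estimate
from~\cite{DH}, and a mass formula for $p$-adic orbits. Part (b) follows by
subtraction; for the family of all orders it is also proved by a count in the cusp
of a fundamental domain. Shankar, Siad, Swaminathan and Varma~\cite{SSSV} later
gave general methods for counting in cusps, and remarked that these would simplify
that last count. One of their methods, applied to cubic orders by
Swaminathan~\cite{Swa}, writes a number of reducible orbits as a product of local
factors, as does our Lemma~\ref{ideals}.

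We assume none of these results. Theorem~\ref{exact} makes the count of cubic
fields unnecessary, and we prove Theorem~\ref{prog} directly, as follows. A
3-torsion ideal class, together with a generator of its cube, gives a plane lattice
of covolume $\frac12$. Unless it has a very short vector, such a lattice has a
predictable number of primitive vectors in a large region. On the other hand, the
primitive vectors of all the lattices together correspond to integer points in a
dilate of one {\it bounded} subset of $\R^4$, and these are easy to count. The ratio
of the two counts is the number of lattices. The same area and the same Euler
product occur in both counts, so neither has to be evaluated, and their
cancellation is the reason that the mean in (c) is independent of the family.
Imaginary and real orders are handled by a single argument.

The closest precedent for this approach is the work of Hough~\cite{Hough}, which
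builds on Soundararajan~\cite{Sound}. Hough counts the primitive ideals in
3-torsion classes of imaginary quadratic fields by Fourier analysis, and obtains
equidistribution and a secondary term. Recovering the size of a family of lattices
from its vectors in a large region is an idea familiar from Siegel's mean value
theorem~\cite{Siegel}, and Lemma~\ref{short} is a discrete form of Bhargava's
averaging method (see~\cite{BST}). The correspondence with cubic forms goes back to
Eisenstein, and was developed by Nakagawa~\cite{Nak} and
Bhargava~\cite[Thm.~13]{Bha}; we prove the case that we need. The group $H(D)$
below, and the link between $\cI_3(\cO)$ and reducible forms, are taken
from~\cite[\S2]{BV}.

Section~2 gives the parametrization. Theorem~\ref{exact} is proved in Section~3,
and Theorem~\ref{prog} in Section~4. In Section~5 we pass to acceptable families.
Apart from textbook facts, we quote only a local formula of Serre~\cite{Serre},
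which serves to evaluate $\cC(R)$ when $p=3$.

\section{Parametrization of 3-torsion ideal classes by binary cubic forms}

A {\it discriminant} is a nonsquare integer $D\equiv0,1\pmod4$. We write $\cO=\cO_D$
for the order of discriminant $D$ in $K=\Q(\sqrt D)$, and $f$ for its conductor, so
that $D=f^2D_0$ with $D_0$ fundamental. We put $i(D)=|\cI_3(\cO_D)|$ and
$\pi(z)=(z-\bar z)/\sqrt D$ for $z\in K$. Two standard facts will be used.
\begin{itemize}
\item[(i)] An $\cO$-submodule of $K$ lies in $\cO$ if and only if $\pi$ takes integer
values on it. Indeed, $\cO=\Z+\Z\tau$ with $\tau=(D+\sqrt D)/2$, and $z=x+y\tau$ has
$\pi(z)=y$ and $\pi(\tau z)=x+Dy$.
\item[(ii)] A lattice $\Z+\Z\theta$ in $K$ is an invertible $\cO$-ideal if and only if
$\theta=(-B+\sqrt D)/(2A)$ for integers $A,B,C$ with $\gcd(A,B,C)=1$ and $B^2-4AC=D$
\cite[Prop.~7.4 and Lem.~7.5]{Cox}. Then $\pi(\theta)=1/A$, and the ideal has norm
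$1/|A|$.
\end{itemize}

\subsection{The group $H(D)$}\label{secH}

A {\it pair} $(J,\gamma)$ consists of an invertible fractional $\cO$-ideal $J$ and an
element $\gamma\in K^\times$ with $\gamma J^3=\cO$. We declare $(J,\gamma)$ equivalent
to $(\alpha^{-1}J,\alpha^3\gamma)$ for every $\alpha\in K^\times$. The equivalence
classes, called simply {\it classes}, form a group $H(D)$ under multiplication; let
$h(D)$ be its order. The map $(J,\gamma)\mapsto[J]$ is onto $\Cl_3(\cO)$ and has
kernel $\cO^\times/\cO^{\times3}$, so
\begin{equation}\label{hcl}
h(D)=\kappa\,|\Cl_3(\cO_D)|\qquad(D\neq-3).
\end{equation}

A class is {\it reducible} if $\gamma$ is a cube in $K$, and {\it irreducible}
otherwise. The reducible classes are those of the pairs $(I,1)$ with
$I\in\cI_3(\cO)$. Two such pairs can be equivalent only by a cube root of unity.
Hence there are at most $i(D)$ reducible classes, and exactly $i(D)$ if $D_0\neq-3$.
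The kernel of the homomorphism $H(D)\to H(D_0)$, $(J,\gamma)\mapsto(J\cO_K,\gamma)$,
consists of reducible classes, and therefore
\begin{equation}\label{hbound}
h(D)\leq i(D)\,h(D_0).
\end{equation}

\subsection{Marked pairs and binary cubic forms}

We identify the form $ax^3+3bx^2y+3cxy^2+dy^3$ with $v=(a,b,c,d)$, and put
\[
A=b^2-ac,\qquad B=ad-bc,\qquad C=c^2-bd,\qquad D(v)=B^2-4AC,
\]
\[
t=2Ab+Ba=a^2d-3abc+2b^3.
\]
Expanding shows that
\begin{equation}\label{rec}
Ac+Bb+Ca=0,\qquad Ad+Bc+Cb=0,
\end{equation}
and the first of these relations gives
\begin{equation}\label{syz}
Ab^2+Bab+Ca^2=A^2,\qquad t^2-D(v)\,a^2=4A^3.
\end{equation}
As linear equations in $B$ and $C$, the relations (\ref{rec}) have determinant
$b^2-ac$. They therefore determine $B$ and $C$ whenever $A$ is invertible.

We call $v\in\Z^4$ {\it projective} if $\gcd(A,B,C)=1$. We call
$(\gamma,\theta)\in K^\times\times K$ a {\it marked pair} if $(\Z+\Z\theta,\gamma)$ is a
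pair and $N(\gamma)\pi(\theta)>0$.

\begin{proposition}\label{param}
The map $(\gamma,\theta)\mapsto
v=\bigl(\pi(\gamma),\pi(\gamma\theta),\pi(\gamma\theta^2),\pi(\gamma\theta^3)\bigr)$
is a bijection from the marked pairs for $\cO_D$ to the projective $v\in\Z^4$ with
$D(v)=D$. Its inverse is given by
\begin{equation}\label{inv}
\gamma=\frac{t+a\sqrt D}2,\qquad\theta=\frac{-B+\sqrt D}{2A},
\end{equation}
and $N(\gamma)=A^3$.
\end{proposition}

\begin{proof}
Let $(\gamma,\theta)$ be a marked pair, and let $A',B',C'$ be the integers attached to
$\theta$ by (ii). Then $v\in\Z^4$ by (i). Taking norms in
$\gamma(\Z+\Z\theta)^3=\cO$ and using the sign condition, we get $N(\gamma)=A'^3$. Thus
\[
A=\pi(\gamma\theta)^2-\pi(\gamma)\pi(\gamma\theta^2)=N(\gamma)\pi(\theta)^2=A'.
\]
Since $A'\theta^2+B'\theta+C'=0$, the relations (\ref{rec}) also hold with $B',C'$ in
place of $B,C$. Hence $(A,B,C)=(A',B',C')$, so $v$ is projective, $D(v)=D$, and $\theta$
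is as in (\ref{inv}). Solving $\pi(\gamma)=a$ and $\pi(\gamma\theta)=b$ gives the formula
for $\gamma$.

Conversely, let $v$ be projective with $D(v)=D$. Then $A\neq0$, since $D$ is not a square,
and we may define $\gamma$ and $\theta$ by (\ref{inv}). We have $\pi(\gamma)=a$ and
$\pi(\gamma\theta)=b$, and then $\pi(\gamma\theta^2)=c$ and $\pi(\gamma\theta^3)=d$ by
(\ref{rec}). By (ii), $J=\Z+\Z\theta$ is invertible of norm $1/|A|$, and by (i),
$\gamma J^3\subset\cO$. Finally $N(\gamma)=A^3$ by (\ref{syz}), so $\gamma J^3=\cO$ and
$N(\gamma)\pi(\theta)>0$.
\end{proof}

Note that replacing $\theta$ by $\theta+1$ replaces $(a,b,c)$ by $(a,\,b+a,\,c+2b+a)$.
Note also that $a=0$ implies $\gamma=b^3$, so that $a\neq0$ whenever the class is
irreducible.

Given a pair $(J,\gamma)$, call a basis $(\alpha,\beta)$ of $J$ {\it positive} if
$(\alpha^3\gamma,\beta/\alpha)$ is a marked pair. Every primitive vector $\alpha$ of $J$
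extends to a positive basis, with $\beta$ unique modulo $\Z\alpha$.

\begin{corollary}\label{bases}
Let $D\neq-3$, and choose one pair $(J,\gamma)$ in each class of $H(D)$. The positive
bases of the chosen pairs correspond bijectively to the projective $v$ with $D(v)=D$, by
\[
v=\bigl(\pi(\gamma\alpha^3),\,\pi(\gamma\alpha^2\beta),\,
\pi(\gamma\alpha\beta^2),\,\pi(\gamma\beta^3)\bigr).
\]
\end{corollary}

\begin{proof}
If $(\gamma',\theta)$ is a marked pair, then
$(\Z+\Z\theta,\gamma')=(\alpha^{-1}J,\alpha^3\gamma)$ for exactly one chosen pair. The
element $\alpha$ is unique because $\cO$ has no unit of order 3, and $\beta$ must be
$\alpha\theta$.
\end{proof}

\section{The number of 3-torsion elements in the ideal group of a quadratic order
(Proof of Theorem~\ref{exact})}

Let $S_p$ be the set of nonzero squares in $\Z_p$. For nonzero $D\in\Z_p$, define
\begin{equation}\label{mp}
m_p(D)=\begin{cases}
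1+2\,[D\in-3p^2S_p]&\mbox{if }p\neq3,\\
1+2\,[D\in27\Z_3]+6\,[D\in-3^5S_3]&\mbox{if }p=3,
\end{cases}
\end{equation}
where a bracket equals 1 if the condition inside it holds, and 0 otherwise. We show that
both sides of Theorem~\ref{exact} equal $\prod_p m_p(D)$.

\subsection{Counting ideals}

\begin{lemma}\label{ideals}
For every discriminant $D$, we have $i(D)=\prod_p m_p(D)$.
\end{lemma}

\begin{proof}
Let $I\in\cI_3(\cO)$, and write $I\cap\Q=n\Z$ with $n>0$. Then $I=n(\Z+\Z\theta)$ with
$\pi(\theta)>0$, where $\theta$ is unique modulo $\Z$, and $(n^3,\theta)$ is a marked pair
with $a=0$ and $b=n$. Conversely, a marked pair with $a=0$ and $b>0$ has $\gamma=b^3$, and
so arises from $I=b(\Z+\Z\theta)$. Thus $i(D)$ counts the projective $v=(0,b,c,d)$ with
$b>0$ and $D(v)=D$, up to $\theta\mapsto\theta+1$. Such a $v$ has
$D(v)=4b^3d-3b^2c^2$, and is projective exactly when $\gcd(b,c)=1$. Therefore
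\[
i(D)=\sum_{b\geq1}\#\bigl\{c\bmod 2b\;:\;\gcd(b,c)=1,\ \ D\equiv-3b^2c^2\!\!\pmod{4b^3}\bigr\}.
\]
By the Chinese remainder theorem, each summand is a product over primes. The factor at
$p$ counts the $c\in\Z_p/2b\Z_p$, required to be units if $p\mid b$, with
$D/b^2\equiv-3c^2\pmod{4b\Z_p}$. Let $p^e$ exactly divide $b$. If $e=0$, the factor is 1
(for $p=2$, because $D\equiv0,1\pmod 4$). If $e\geq1$, it is
\[
\begin{array}{ll}
2\,[D\in-3p^{2e}\Z_p^{\times2}]&\mbox{if }p\neq3,\\[2pt]
2\,[D\in27\Z_3]&\mbox{if }p=3\mbox{ and }e=1,\\[2pt]
6\,[D\in-3^{2e+1}\Z_3^{\times2}]&\mbox{if }p=3\mbox{ and }e\geq2.
\end{array}
\]
Indeed, in the first case the congruence determines $c$ up to sign, and in the last it
determines $c$ up to sign modulo $3^{e-1}$. The factor depends on $b$ only through $e$,
and its sum over $e\geq0$ is $m_p(D)$.
\end{proof}

We have $m_p(D)=1$ unless $p\mid f$. Hence $i(D)\leq\prod_{p\mid f}9\ll f^{1/2}$, and so
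for $F\geq1$,
\begin{equation}\label{itail}
\sum_{|D|<X,\ f\geq F}i(D)\;\ll\;\sum_{f\geq F}f^{1/2}\,\frac X{f^2}\;\ll\;XF^{-1/2}.
\end{equation}

\subsection{Counting cubic algebras}

\begin{lemma}\label{algebras}
If $R$ is a quadratic ring over $\Z_p$ of discriminant $D\neq0$, then $2\,\cC(R)=m_p(D)$.
\end{lemma}

\begin{proof}
We have $R\subset R_L$ if and only if $D\in\Disc(L)S_p$. Give $L$ the weight
$1/|\Aut(L)|$.

If $L$ is not a totally ramified field, then either $L=\Q_p\times k$ and $R_L$ is the
maximal order of $k$, or $L$ is the unramified cubic field and $R_L=\Z_p\times\Z_p$. These
algebras contribute $\frac12$ to $\cC(R)$ if $R\otimes\Q_p$ is a field, and
$\frac16+\frac13=\frac12$ otherwise, as in \cite[\S5.4]{BV}.

For $p\neq3$, the totally ramified cubic fields are the fields $\Q_p(\sqrt[3]{up})$ with
$u\in\Z_p^\times/\Z_p^{\times3}$. Each has discriminant $-3p^2$, up to the square of a unit.
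There are three, all cyclic, if $p\equiv1\pmod3$, and one, with no nontrivial automorphism,
otherwise. Their total weight is 1, as required.

For $p=3$, we use the fact on which Serre's mass formula rests~\cite{Serre}: a Haar-random
monic Eisenstein polynomial of degree $n$ over $\Z_p$ defines a given totally ramified
field $L$ of degree $n$ with probability $p^{n-1}/(\Disc_p(L)\,|\Aut(L)|)$. The field defined
by $x^3+3a_1x^2+3a_2x+3a_3$, where $a_3$ is a unit, has discriminant
\[
-108a_2^3-324a_1^3a_3-243a_3^2+81a_1^2a_2^2+486a_1a_2a_3.
\]
Up to the square of a unit, this is $-27a_2$ if $3\nmid a_2$; it is $-81a_1a_3$ if
$3\mid a_2$ and $3\nmid a_1$; and it is $-243$ otherwise. So the discriminants
$27,-27,81,-81,-243$ occur with probabilities $\frac13,\frac13,\frac19,\frac19,\frac19$, and
the corresponding fields have total weights $1,1,1,1,3$. The four sets $\pm27S_3$,
$\pm81S_3$ partition $27\Z_3\setminus\{0\}$, and the lemma follows.
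\end{proof}

Lemmas~\ref{ideals} and~\ref{algebras} together prove Theorem~\ref{exact}.

\section{The mean number of irreducible classes in an arithmetic progression
(Proof of Theorem~\ref{prog})}

Fix $q$, $\rho$, and a sign $s=\pm1$. In this section all discriminants satisfy $sD>0$ and
$D\neq-3$. Implied constants may depend on $q$, and we write $T=X^{1/4}$.

Let $\R[j]$ be the algebra with $j^2=s$, which is $\C$ or $\R\times\R$. We regard it as the
Euclidean plane, with coordinates $z=x+yj$ and length $|z|$, and we put $\Imag(z)=y$ and
$N(z)=x^2-sy^2$. Multiplication by $z$ scales areas by $|N(z)|$. On the units of $\R[j]$,
the map $z\mapsto z^3$ is onto, is $(3/\kappa)$-to-one, and has Jacobian $9N(z)^2$.

Embed $K$ in $\R[j]$ by $\sqrt D\mapsto|D|^{1/2}j$, so that $\cO_D$ has covolume
$\frac12|D|^{1/2}$. For each class, choose a pair $(J,\gamma)$ in it and a cube root
$\gamma^{1/3}\in\R[j]$, taking $\gamma=\gamma^{1/3}=1$ if the class is reducible. We attach to
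the class the lattice
\[
\Lambda=|D|^{-1/4}\gamma^{1/3}J,
\]
which has covolume $\frac12$. The length $\lambda$ of its shortest nonzero vector is at most 1,
by Minkowski's theorem. We transport the notion of positive basis from $J$ to $\Lambda$. The
bijection of Corollary~\ref{bases} then sends a positive basis $(z,w)$ of $\Lambda$ to
\begin{equation}\label{vzw}
v=2|D|^{1/4}\bigl(\Imag(z^3),\,\Imag(z^2w),\,\Imag(zw^2),\,\Imag(w^3)\bigr),
\end{equation}
and Proposition~\ref{param} gives
\begin{equation}\label{zcube}
z^3=\frac t{2|D|^{3/4}}+\frac a{2|D|^{1/4}}\,j,\qquad A=|D|^{1/2}N(z).
\end{equation}

\subsection{Lattices with a short vector}

\begin{lemma}\label{short}
For $0<\epsilon\leq1$, there are $O(\epsilon^2X)$ irreducible classes with $|D|<X$ and
$\lambda\leq\epsilon$. In particular, there are $O(X)$ irreducible classes with $|D|<X$.
\end{lemma}

\begin{proof}
By dyadic summation, it is enough to treat the classes with $\epsilon/2<\lambda\leq\epsilon$.
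Let $z$ be a shortest vector of such a lattice. The vectors $w$ for which $(z,w)$ is a positive
basis are spaced $\lambda$ apart along a line at distance $1/(2\lambda)<1/\epsilon$ from the
origin. So at least $\epsilon^{-2}$ of them have $|w|\leq2/\epsilon$. By (\ref{vzw}), these
bases give integer points in a box
\[
|a|\ll\epsilon^3T,\qquad|b|\ll\epsilon T,\qquad|c|\ll\epsilon^{-1}T,\qquad|d|\ll\epsilon^{-3}T.
\]
Irreducibility gives $a\neq0$. Thus, if there is any such class at all, every side of the box
is $\gg1$, and the box contains $O(T^4)=O(X)$ integer points. Each class accounts for at least
$\epsilon^{-2}$ of them, and different classes give different points.
\end{proof}

\subsection{Counting vectors in one lattice}

From now on we assume that $D\equiv\rho\pmod q$. A primitive binary quadratic form of
discriminant $\Delta$ has $1+(\Delta|p)$ zeros on the projective line over $\Z/p\Z$, where
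$(\cdot|\cdot)$ is the Kronecker symbol. If $\Delta\equiv\rho\pmod q$, the form therefore takes
unit values on a proportion
\[
u=\prod_{p\mid q}\Bigl(1-\frac1p\Bigr)\Bigl(1-\frac{(\rho|p)}p\Bigr)>0
\]
of $(\Z/q\Z)^2$. This applies to the form $Q(z)=|D|^{1/2}N(z)$ on $\Lambda$, whose coefficients
in a positive basis are $A,-B,C$ by (\ref{inv}) and (\ref{zcube}). We call $z\in\Lambda$
{\it good} if it is primitive and $Q(z)$ is prime to $q$.

Let
\[
E=\{x+yj:\ |x|\leq1,\ 2\leq y\leq3\},\qquad W=\{z\in\R[j]:\ z^3\in E\}.
\]
The rectangle $E$ consists of units, so $W$ is compact with piecewise smooth boundary. Also $W$
does not meet $\R$. For $r\geq2$, let $P_r(\Lambda)$ be the number of good vectors of $\Lambda$
in $rW$, and put
\[
\sigma=2u\cdot\area(W)\prod_{p\nmid q}(1-p^{-2}).
\]

\begin{lemma}\label{one}
We always have $P_r(\Lambda)=O(r^2)$. If $\lambda>\epsilon$, then
$P_r(\Lambda)=\sigma r^2+O_\epsilon(r\log r)$.
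\end{lemma}

\begin{proof}
The set $rW$ lies in a disc of radius $O(r)$ about the origin. List the primitive vectors in one
quadrant of this disc in order of angle. Consecutive vectors form, with the origin,
nonoverlapping triangles of area at least $\frac14$. This proves the first claim.

If $\lambda>\epsilon$, then $\Lambda$ has a basis of vectors of length $O_\epsilon(1)$. The set
$(r/n)W$ contains no point of $\Lambda$ unless $n\ll r/\epsilon$. In that range, counting in each
coset of $q\Lambda$ shows that it contains $2u\cdot\area(W)(r/n)^2+O_\epsilon(r/n)$ points $z$
with $Q(z)$ prime to $q$. The second claim follows on multiplying by the M\"obius function
$\mu(n)$ and summing over the $n$ prime to $q$.
\end{proof}

\subsection{Counting vectors in all lattices at once}

\begin{proposition}\label{all}
Fix $r\geq2$. The sum of $P_r(\Lambda)$ over all classes with $|D|<X$ and $D\equiv\rho\pmod q$ is
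$\sigma r^2\cdot\kappa X/q+o(X)$.
\end{proposition}

\begin{proof}
Implied constants in this proof may depend on $r$. For $v\in\R^4$ with $D=D(v)\neq0$, put
$x=t/(2|D|^{3/4})$ and $y=a/(2|D|^{1/4})$. These are unchanged when $v$ is scaled by a positive
number. Let
\[
\Omega=\{v\in\R^4:\ 0<sD<1,\ \ x+yj\in r^3E,\ \ 0\leq b<a\}.
\]
By (\ref{zcube}), a primitive vector $z\in\Lambda\cap rW$ has $a>0$, and so it extends to exactly
one positive basis with $0\leq b<a$. By Corollary~\ref{bases}, our sum is thus the number of
integer points $v\in T\Omega$ such that:
\begin{itemize}
\item[(I)] $A$ is prime to $q$ and $D(v)\equiv\rho\pmod q$;
\item[(II)] no prime $p\nmid q$ divides all of $A,B,C$; and
\item[(III)] $D(v)$ is neither a square nor $-3$.
\end{itemize}

\noindent{\it The volume.}
The numbers $D,x,y,b$ are coordinates on $\Omega$. Indeed, they determine $a$ and $t$, then $A$
through $A^3=|D|^{3/2}N(x+yj)\neq0$, and then $c$ and $d$. When $|D|=1$, the last two conditions
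defining $\Omega$ bound $a,\,1/a,\,b,\,t$ and $A$, and hence $c$ and $d$. By scaling, $\Omega$ is
bounded. It is also semialgebraic, so its boundary has measure zero. Changing variables from $(c,d)$ to
$(A,t)$, then from $A$ to $D$ by (\ref{syz}), and then from $(t,a)$ to $(x,y)$, we find
\[
dv=\frac{da\,db\,dt\,dA}{a^3}=\frac{da\,db\,dt\,dD}{12\,aA^2}
=\frac{dx\,dy}{3\,|N(x+yj)|^{2/3}}\cdot\frac{db}a\cdot dD.
\]
The integrals over $b$ and $D$ are both 1. Substituting $x+yj=z^3$, we obtain
\[
\vol(\Omega)=\frac13\int_{r^3E}\frac{dx\,dy}{|N(x+yj)|^{2/3}}
=\frac13\cdot\frac\kappa3\cdot9\,\area(rW)=\kappa r^2\area(W).
\]

\noindent{\it Condition} (I).
Over $\Z/q\Z$, consider the map $v\mapsto(\xi,\eta,B,G)=(b,\,a/A,\,B,\,AC)$, defined when $A$ is a
unit. By (\ref{syz}),
\[
A=\xi^2+B\xi\eta+G\eta^2,\qquad D(v)=B^2-4G.
\]
The map is a bijection onto the set of quadruples for which $\xi^2+B\xi\eta+G\eta^2$ is a unit. To
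invert it, call this unit $A$, set $a=A\eta$, $b=\xi$, $C=G/A$, and solve (\ref{rec}) for $c$ and
$d$. Then $b^2-ac=A$, and (\ref{rec}) forces $ad-bc=B$ and $c^2-bd=C$. Now $B^2-4G\equiv\rho$ has
$2q$ solutions: there are $q/2$ choices of $B$, and four values of $G$ for each. Every solution
admits $uq^2$ pairs $(\xi,\eta)$. Hence (I) has density $2u/q$.

\medskip\noindent{\it Condition} (II).
Modulo $p$, the solutions of $A=B=C=0$ are the $v$ with $a\neq0$, $c=b^2/a$, $d=bc/a$, and the $v$
with $a=b=c=0$. There are $p^2$ of them, so the condition at $p$ has density $1-p^{-2}$. The same
description shows that $O(T^2(T/p+1)^2)$ integer points of $T\Omega$ fail the condition at $p$.
Since $0<|A|\ll T^2$ on $T\Omega$, only primes $p\ll T^2$ can occur, and there are $o(T^2)$ of
these. So the primes $p>Y$ together exclude $O(T^4/Y)+o(T^4)$ points. (This is a simple instance of
Ekedahl's sieve~\cite{Eke}.)

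\medskip\noindent{\it Condition} (III).
If $D(v)=n^2$, then $(t-an)(t+an)=4A^3\neq0$. For given $a,b,c$, the divisor bound leaves
$O(T^{1/2})$ values of $t$, and hence of $d$. The points with $D(v)=-3$ lie in the bounded set
$2\Omega$. So (III) excludes $o(T^4)$ points.

\medskip
Finitely many congruence conditions of total density $\delta$ are satisfied by
$\delta\,\vol(\Omega)T^4+o(T^4)$ integer points of $T\Omega$. We apply this to (I) together with (II)
for $p\leq Y$, and let $Y\to\infty$. The count is
\[
\frac{2u}q\prod_{p\nmid q}(1-p^{-2})\cdot\kappa r^2\area(W)\,X+o(X)
=\sigma r^2\cdot\frac{\kappa X}q+o(X),
\]
as claimed.
\end{proof}

\subsection{Comparison of the two counts}

We first check that the reducible classes contribute $o(X)$ to Proposition~\ref{all}. If $I^3=\cO$,
then $I\cO_K=\cO_K$ by unique factorization, and so $f\in f\cO_KI\subset I$. Thus
$\Lambda=|D|^{-1/4}I$ contains the real vector $f|D|^{-1/4}$. If $\Lambda$ also contains a vector
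$z\in rW$, then $z$ is not real, and comparison with the covolume gives
$f|D|^{-1/4}|\Imag(z)|\geq\frac12$. Hence $|D|\ll r^4f^4$. For any $F$, only finitely many such $D$
have $f<F$, and those with $f\geq F$ contribute $O(r^2XF^{-1/2})$ by (\ref{itail}) and
Lemma~\ref{one}. As $F$ is arbitrary, the contribution is $o(X)$.

Let $n(X)$ be the number of irreducible classes with $|D|<X$ and $D\equiv\rho\pmod q$. We have shown
that, summing over these classes,
\[
\sum\frac{P_r(\Lambda)}{\sigma r^2}=\frac{\kappa X}q+o(X).
\]
By Lemmas~\ref{short} and~\ref{one}, there are $O(\epsilon^2X)$ terms with $\lambda\leq\epsilon$, each
of size $O(1)$, and the other $O(X)$ terms each equal $1+O_\epsilon(r^{-1}\log r)$. Therefore
\[
\limsup_{X\to\infty}\Bigl|\frac{n(X)}X-\frac\kappa q\Bigr|\leq O(\epsilon^2)+O_\epsilon(r^{-1}\log r).
\]
Letting $r\to\infty$ and then $\epsilon\to0$, we conclude that $n(X)\sim\kappa X/q$.

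By \S\ref{secH}, the number of irreducible classes of discriminant $D$ is
$\kappa|\Cl_3(\cO_D)|-i(D)$, except for an error $O(i(D))=O(f^{1/2})$ when $D=-3f^2$. These errors sum
to $O(X^{3/4})$. Since the progression contains $X/q+O(X^{1/2})$ discriminants with $0<sD<X$,
Theorem~\ref{prog} follows.

\section{The mean number of 3-torsion elements in acceptable families
(Proofs of Theorem~\ref{main} and Corollary~\ref{cor})}

Lemma~\ref{short} and (\ref{itail}) give $\sum_{|D|<X}h(D)\ll X$. By (\ref{hbound}), orders of large
conductor are then negligible for $h$, just as they are for $i$:
\begin{equation}\label{htail}
\sum_{|D|<X,\ f\geq F}h(D)\;\ll\;\sum_{f\geq F}f^{1/2}\sum_{|D_0|<X/f^2}h(D_0)\;\ll\;XF^{-1/2}.
\end{equation}

Let $\nu_p$ be Haar measure on the set of nonzero $D\in\Z_p$ with $D\equiv0,1\pmod{4\Z_p}$, scaled to
have total mass 1. Taking discriminants identifies the orders $R$ in \'etale quadratic
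$\Q_p$-algebras with the orbits of $\Z_p^{\times2}$ on this set, and we view $\Sigma_p$ as a union of
orbits. The measure of the orbit of $R$ is proportional to $1/\Disc_p(R)$. By Lemma~\ref{algebras}, the
definition (\ref{mass}) therefore reads
\begin{equation}\label{mass2}
M_\Sigma=\prod_p\frac1{\nu_p(\Sigma_p)}\int_{\Sigma_p}m_p\,d\nu_p.
\end{equation}

Let $F$ be a large integer. Put $\Sigma_p^F=\Sigma_p\setminus p^F\Z_p$, let $\Sigma^F$ be the set of
discriminants lying in $\Sigma_p^F$ for all $p\leq F$, and let $i^F(D)=\prod_{p\leq F}m_p(D)\leq i(D)$.
Membership in $\Sigma^F$ depends only on $D$ modulo $q=\prod_{p\leq F}p^{F+2}$, and so does the value of
$i^F$ on $\Sigma^F$. Summing over the $D\in\Sigma^F$ with $0<sD<X$, we obtain from the Chinese remainder
theorem and Theorem~\ref{prog} that
\[
\sum1\sim\frac X2\prod_{p\leq F}\nu_p(\Sigma_p^F),\qquad
\sum i^F(D)\sim\frac X2\prod_{p\leq F}\int_{\Sigma_p^F}m_p\,d\nu_p,\qquad
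\sum\bigl(h(D)-i(D)\bigr)\sim\kappa\sum1.
\]

Suppose that $D$ has conductor $f<F$. Then $\cO_D$ is maximal at every $p>F$, and, $F$ being large, no
$p^F$ divides $D$. Hence $i^F(D)=i(D)$, and by acceptability $D\in\Sigma^F$ if and only if
$\cO_D\in\Sigma$. By (\ref{itail}) and (\ref{htail}), replacing $\Sigma^F$ by $\Sigma$ and $i^F$ by $i$
therefore changes each of the three sums by $O(XF^{-1/2})$.

For large $p$, the factors in both products are $1+O(p^{-2})$, uniformly in $F$. We may thus let
$F\to\infty$. Summing now over the orders in $\Sigma$ with $0<sD<X$, we get
\[
\sum1\sim\frac X2\prod_p\nu_p(\Sigma_p),\qquad
\sum i(D)\sim\frac X2\prod_p\int_{\Sigma_p}m_p\,d\nu_p,\qquad
\sum\bigl(h(D)-i(D)\bigr)\sim\kappa\sum1,
\]
where both products converge to positive numbers. The first two formulas and (\ref{mass2}) give part (b)
of Theorem~\ref{main}. The third and (\ref{hcl}) give part (c). Part (a) follows from (b) and (c).

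It remains to prove Corollary~\ref{cor}. On maximal orders $m_p=1$, so any acceptable family of maximal
orders has $M_\Sigma=1$. For the family of all orders, note that $S_p$ makes up a proportion $p/(2p+2)$ of
$\Z_p$ if $p$ is odd, and a proportion $\frac16$ if $p=2$, while $\nu_2$ is twice the usual measure. Then
(\ref{mp}) gives, for every $p$,
\[
\int m_p\,d\nu_p=1+\frac1{p(p+1)}=\frac{1-p^{-3}}{1-p^{-2}},
\]
and so $M_\Sigma=\zeta(2)/\zeta(3)$.

\end{document}
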